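\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{MTP}{Mass Transference Principle}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\U}{\Upsilon}
\newcommand{\tU}{\tilde\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\tilde\Lambda}
\newcommand{\ka}{\kappa}

\title{\bf A Short Proof of the\\ General Mass Transference Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen and Baker extended the Mass Transference Principle of Beresnevich and
Velani to $\limsup$ sets in locally compact metric spaces that are formed from
neighbourhoods of sets with a local scaling property. We give a short,
self-contained proof of their theorem under its original hypotheses. We
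construct no Cantor set and no measure on the $\limsup$ set. Instead, we show
that closed balls whose radii satisfy $\sum f(r_i)<\infty$ can cover the
$\limsup$ set only by covering almost all of the space. This takes one
application of the $5r$-covering lemma and one nested sequence of balls. We end
with an application to countable intersections of $\limsup$ sets.
\end{abstract}

\section{Introduction}

\subsection{Background}

Problems in metric Diophantine approximation often ask for the size of the set
\[
\limsup_{j\to\infty}E_j:=\bigcap_{N=1}^\infty\bigcup_{j\ge N}E_j
\]
of points that belong to infinitely many of the sets $E_j$. For balls,
Beresnevich and Velani \cite{BV} discovered that its Hausdorff measure can be
read off from the Lebesgue measure of a rescaled $\limsup$ set. (Dimension
functions $f$ and the measures $\cH^f$ are defined in Section~\ref{sec:prelim}.)

\begin{MTP}
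Let $x_j\in\R^n$, let $r_j\to0$, and let $f$ be a dimension function with
$r^{-n}f(r)$ monotonic. If $\limsup B(x_j,f(r_j)^{1/n})$ has full Lebesgue
measure, then $\cH^f(B\cap\limsup B(x_j,r_j))=\cH^f(B)$ for every ball
$B\subset\R^n$.
\end{MTP}

The same paper contains a version for metric spaces. Neighbourhoods of planes
were treated in \cite{BVslice} and \cite{AllenBeresnevich}. Allen and Baker
\cite{AllenBaker} then found a common generalisation of these results, stated as
Theorem~\ref{thm:main} below. Their proof, like that in \cite{BV}, builds a
Cantor subset whose levels are divided into sub-levels, places a measure on it,
and estimates the measure of an arbitrary ball.

Other approaches have appeared since; see \cite{survey} for a survey. Hussain
and Simmons \cite{HS} reproved the principle for balls in Ahlfors regular
spaces, using a leaner recursive construction of a measure on a tree of balls.
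Koivusalo and Rams \cite{KR} and Zhong \cite{Zhong} proved principles that pass
from balls to arbitrary open sets. The work closest to ours is that of
Eriksson-Bique \cite{EB} and He \cite{He}. Eriksson-Bique uses covering
arguments and nested balls to bound the Hausdorff content of $\limsup$ sets in
complete metric spaces, and deduces a very general transference principle. He
gives a simpler proof of Theorem~\ref{thm:main} for compact spaces in three
stages \cite[Theorems 2.4 and 2.5, Corollary 2.7]{He}. The theorem is reduced to
a principle from balls to open sets, that principle bounds the content of the
$\limsup$ set in every ball, and such a bound is shown to imply full measure.

The proofs in \cite{AllenBaker,EB,He,HS} all establish a uniform estimate, for a
measure or for a content, that survives infinitely many intersections. The
difficulty is that a covering argument loses a constant each time it is used.
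In the proof given here, the only information passed from one step to the next
is that a certain set has positive measure, so there are no losses to control.

\subsection{The Main Result}

Throughout, $(X,d)$ is a locally compact metric space and $g$ is a dimension
function that is \emph{doubling}: for some $\lambda>1$ we have
$g(2r)<\lambda g(r)$ for all $r>0$. We assume that there are $c_1,c_2,r_0>0$
with
\begin{equation}\label{eq:regular}
c_1g(r)\le\cH^g(B(x,r))\le c_2g(r)\qquad(x\in X,\ 0<r<r_0).
\end{equation}
Write $\Delta(F,\delta):=\{x\in X:d(x,F)<\delta\}$. The next definition is from
\cite{AllenBaker}.

\medskip
\noindent{\bf Local Scaling Property (LSP):} Let $0\le\ka<1$. A sequence
$(F_j)_{j\in\N}$ of subsets of $X$ has the \emph{LSP with respect to $\ka$} if,
for some $c_3,c_4,r_1>0$,
\[
c_3\,g(\delta)^{1-\ka}g(r)^\ka\le\cH^g\big(B(x,r)\cap\Delta(F_j,\delta)\big)
\le c_4\,g(\delta)^{1-\ka}g(r)^\ka
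\]
whenever $j\in\N$, $x\in F_j$ and $0<\delta<r<r_1$.
\medskip

For a sequence $\U=(\U_j)_{j\in\N}$ of non-negative numbers, put
\[
\La(\U):=\limsup_{j\to\infty}\Delta(F_j,\U_j).
\]

\begin{theorem}[Allen and Baker {\cite[Theorem 1]{AllenBaker}}]\label{thm:main}
Suppose that $(F_j)$ has the LSP with respect to $\ka\in[0,1)$ and that
$\U_j\to0$. Suppose also that $f$ and $f/g^\ka$ are dimension functions and that
$f/g$ is monotonic. Set
\[
\tU_j:=g^{-1}\left(\left(\frac{f(\U_j)}{g(\U_j)^\ka}\right)^{\frac1{1-\ka}}\right).
\]
If $\cH^g(B\cap\La(\tU))=\cH^g(B)$ for every ball $B$ in $X$, then
\[
\cH^f(B\cap\La(\U))=\cH^f(B)\quad\text{for every ball $B$ in $X$.}
\]
\end{theorem}

Since $f/g$ is monotonic, the limit
\[
\ell:=\lim_{r\to0}\frac{f(r)}{g(r)}\in[0,\infty]
\]
exists. When $\ell=0$, small balls are $\cH^f$-null and there is little to
prove. When $\ell>0$, we deduce Theorem~\ref{thm:main} from the following
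statement about covers.

\begin{theorem}\label{thm:cover}
Assume the hypotheses of Theorem~\ref{thm:main}, with $\ell>0$. Let $U\subset X$
be open and separable, and let $(D_i)$ be a countable family of closed balls
whose radii satisfy $\sum_if(r_i)<\infty$. If the $D_i$ cover $U\cap\La(\U)$,
then they cover $\cH^g$-almost all of $U$.
\end{theorem}

Our contribution is this qualitative formulation and its direct proof. The tools
are familiar. Lemma~\ref{lem:lsp} is a continuous form of the counting estimates
in \cite[Sections 4 and 5]{AllenBaker}, and plays the part of the content
hypothesis in \cite{EB,He}. Lemma~\ref{lem:key} combines the proof of the
weak-type maximal inequality with the device of discarding finitely many balls.
That device comes from the proof of Vitali's covering theorem and is also used
in \cite{HS}. Covers of almost all of an open set underlie Daviaud's essential
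Hausdorff content \cite{Daviaud}. Finally, the nested sequence in
Section~\ref{sec:point} is the one in the proof of Baire's theorem.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the two textbook facts that
we quote. Section~\ref{sec:lemma} contains the main lemma, and
Section~\ref{sec:proof} derives Theorems~\ref{thm:cover} and~\ref{thm:main} from
it. Section~\ref{sec:app} treats countable intersections.

\section{Preliminaries}\label{sec:prelim}

A ball $B=B(x,r)$ comes with a centre $x$ and a radius $r(B)=r>0$, and is open
unless we call it closed. We write $\alpha B:=B(x,\alpha r)$. A \emph{dimension
function} is a non-decreasing, left continuous function
$f:[0,\infty)\to[0,\infty)$ that tends to $0$ at $0$. A \emph{$\rho$-cover} of a
set $S$ is a countable cover of $S$ by balls of radius less than $\rho$. We let
$\cH^f_\rho(S)$ be the infimum of $\sum_if(r(B_i))$ over all $\rho$-covers
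$(B_i)$ of $S$, with $\inf\emptyset=\infty$, and put
$\cH^f(S):=\lim_{\rho\to0}\cH^f_\rho(S)$. This is an outer measure for which
Borel sets are measurable.

We use the outer regularity of finite Borel measures on metric spaces, and the
following lemma \cite[Theorem 1.2]{Heinonen}.

\begin{lemma}[The $5r$-covering lemma]\label{lem:5r}
From any family of balls with bounded radii in a metric space one can select a
disjoint subfamily $\cG$ such that the balls $5Q$, $Q\in\cG$, cover the union of
the original family.
\end{lemma}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and
\[
\mu:=\cH^g,\qquad h:=f/g^\ka,\qquad\La:=\La(\U),\qquad\tLa:=\La(\tU).
\]
We write $a\ll b$ if $a\le Cb$ for a constant $C$ depending only on $f$, $g$ and
the constants in the hypotheses, and $a\asymp b$ if $a\ll b\ll a$. All that we
need from the definition of $\tU_j$ is
\begin{equation}\label{eq:tilde}
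g(\tU_j)^{1-\ka}\le h(\U_j).
\end{equation}
(By left continuity this also holds when $g^{-1}$ is a generalised inverse.) In
particular $\tU_j\to0$, and $\tU_j=0$ whenever $\U_j=0$.

Fix $0<\rho_0<\min\{r_0,r_1\}/30$. By \eqref{eq:regular} and doubling,
\begin{equation}\label{eq:balls}
\mu(B)\asymp g(r(B))\quad\text{for all open or closed balls with }r(B)\le15\rho_0.
\end{equation}
If $\ell>0$, we take $\rho_0$ so small that also
\begin{equation}\label{eq:ratio}
1\ll\frac{f(s)}{g(s)}\ll\frac{f(r)}{g(r)}\qquad(0<r\le s\le\rho_0).
\end{equation}
This is possible because $f/g$ is non-increasing if $\ell=\infty$, and is close
to $\ell$ near $0$ otherwise. Neither $\La$ nor $\tLa$ changes if we delete the
indices with $\U_j=0$ and finitely many others. So we may assume that
$0<\U_j\le\rho_0$ and $\tU_j\le\rho_0$ for all $j$. We put
\[
E_j:=\Delta(F_j,\U_j),\qquad G_N:=\bigcup_{j\ge N}E_j.
\]
The sets $G_N$ are open and their intersection is $\La$.

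Call a ball \emph{small} if its radius is at most $\rho_0$. A small ball $B_0$
is separable, since by \eqref{eq:balls} its $\varepsilon$-separated subsets are
finite for each $\varepsilon>0$. It also has finite measure, so our hypothesis
gives $\mu(B_0\setminus\tLa)=0$. Hence
\begin{equation}\label{eq:full}
\mu(S\setminus\tLa)=0\quad\text{for every separable }S\subset X.
\end{equation}

\section{The Positive Measure Lemma}\label{sec:lemma}

In this section $\ell>0$. The LSP enters the proof only through two estimates
for the measures
\[
\mu_j(S):=\frac{f(\U_j)}{g(\U_j)}\,\mu(S\cap E_j).
\]

\begin{lemma}\label{lem:lsp}
For every $j$:
\begin{enumerate}[{\rm(i)}]
\item $\mu_j(B(y,\tU_j))\gg g(\tU_j)$ for all $y\in F_j$;
\item $\mu_j(D)\ll f(r)$ for every closed ball $D$ of radius $r\le\rho_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $\mu_j$, the LSP gives
\begin{equation}\label{eq:lsp}
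\mu_j(B(y,t))\asymp h(\U_j)\,g(t)^\ka\qquad(y\in F_j,\ \U_j<t\le3\rho_0).
\end{equation}

(i) If $\tU_j>\U_j$, combine \eqref{eq:lsp} with \eqref{eq:tilde}. Otherwise the
ball lies in $E_j$, and the bound follows from \eqref{eq:balls} and
\eqref{eq:ratio}.

(ii) If $r\le\U_j$, then $\mu_j(D)\ll g(r)f(\U_j)/g(\U_j)\ll f(r)$ by
\eqref{eq:balls} and \eqref{eq:ratio}. If $r>\U_j$, we may assume that $D$ meets
$E_j$, so that $D\subset B(y,3r)$ for some $y\in F_j$. As $g$ is doubling and
$h$ is non-decreasing, \eqref{eq:lsp} gives
$\mu_j(D)\ll h(r)g(r)^\ka=f(r)$.
\end{proof}

The main lemma says that if a family of balls with finite $f$-sum misses a
positive measure part of an open set, then it misses a positive measure part of
$G_N$ inside that set.

\begin{lemma}[Positive Measure Lemma]\label{lem:key}
Let $D_1,D_2,\dots$ be a finite or infinite sequence of closed balls with
$\sum_if(r(D_i))<\infty$, and let $Y:=X\setminus\bigcup_iD_i$. For every
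separable open set $U$ and every $N\in\N$,
\[
\mu(U\cap Y)>0\quad\Longrightarrow\quad\mu(U\cap G_N\cap Y)>0.
\]
\end{lemma}

\begin{proof}
Suppose that $\mu(U\cap G_N\cap Y)=0$. Let $D_i$ have centre $x_i$ and radius
$t_i$. Take any $M$ so large that $t_i\le\rho_0$ for all $i>M$, and define an
open set $V$ and a finite measure $\sigma$ by
\[
V:=U\setminus\bigcup_{i\le M}D_i,\qquad
\sigma(S):=\sum_{i>M,\ x_i\in S}f(t_i).
\]
We claim that every $x\in V\cap\tLa$ lies in a ball $Q$ with
\begin{equation}\label{eq:heavy}
r(Q)\le3\rho_0\qquad\text{and}\qquad g(r(Q))\ll\sigma(Q).
\end{equation}
Since $V$ is open and $\tU_j\to0$, there are $j\ge N$ and $y\in F_j$ with
\[
x\in A:=B(y,\tU_j)\subset V.
\]
Let $I:=\{i:D_i\cap A\ne\emptyset\}$. Every $i\in I$ exceeds $M$, because
$A\subset V$.

\smallskip
\noindent\emph{Case 1: $t_i\ge\tU_j$ for some $i\in I$.} Then
$Q:=B(x_i,3t_i)$ contains $x$. By doubling and \eqref{eq:ratio},
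$g(3t_i)\ll f(t_i)\le\sigma(Q)$.

\smallskip
\noindent\emph{Case 2: $t_i<\tU_j$ for all $i\in I$.} Then $Q:=2A$ contains $x$
and every $x_i$ with $i\in I$. Since $A\cap E_j\subset U\cap G_N$, our
supposition gives $\mu_j(A\cap Y)=0$. So, by doubling and Lemma~\ref{lem:lsp},
\[
g(2\tU_j)\ll\mu_j(A)\le\sum_{i\in I}\mu_j(D_i)\ll\sum_{i\in I}f(t_i)\le\sigma(Q).
\]
This proves the claim.

Apply Lemma~\ref{lem:5r} to these balls $Q$. The resulting disjoint family $\cG$
is countable, since each of its members contains some $x_i$. By \eqref{eq:full},
\eqref{eq:balls} and \eqref{eq:heavy},
\[
\mu(U\cap Y)\le\mu(V)=\mu(V\cap\tLa)\le\sum_{Q\in\cG}\mu(5Q)
\ll\sum_{Q\in\cG}\sigma(Q)\le\sum_{i>M}f(t_i).
\]
The implied constant does not depend on $M$. Letting $M\to\infty$ gives
$\mu(U\cap Y)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Strategy}

Given balls with finite $f$-sum that miss a set of positive measure, we apply
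Lemma~\ref{lem:key} repeatedly to find one point of $\La$ that they miss. This
proves Theorem~\ref{thm:cover}. Theorem~\ref{thm:main} then follows on comparing
the $f$-sum of a cover with its $g$-sum.

\subsection{Existence of an uncovered point}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
List the balls as $D_1,D_2,\dots$, continuing with empty sets if there are only
finitely many. Let $Y:=X\setminus\bigcup_iD_i$ and suppose that
$\mu(U\cap Y)>0$. Starting from $U_0:=U$, we choose open balls $U_1,U_2,\dots$
with compact closures such that
\[
\mu(U_n\cap Y)>0\qquad\text{and}\qquad
\overline{U_n}\subset W_n:=(U_{n-1}\cap G_n)\setminus D_n.
\]
Given $U_{n-1}$, the set $W_n$ is open, and $W_n\cap Y=U_{n-1}\cap G_n\cap Y$
has positive measure by Lemma~\ref{lem:key}. By separability and local
compactness, $W_n$ is a countable union of open balls whose closures are compact
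subsets of $W_n$. One of these meets $Y$ in positive measure, and we take it as
$U_n$.

The compact sets $\overline{U_n}$, $n\ge1$, are non-empty and nested, so they
have a common point. This point lies in $U$ and in every $G_n$, but in no $D_n$.
Thus the balls do not cover $U\cap\La$.
\end{proof}

\subsection{The measure of $\La$ in a small ball}\label{sec:small}

Let $B_0$ be a small ball. Suppose for the moment that $\ell>0$, and let
$V\subset B_0$ be open. Take a $\rho$-cover of $V\cap\La$ with finite $f$-sum,
where $\rho\le\rho_0$, and let $D_i$ be the closed balls with the same centres
and radii. By Theorem~\ref{thm:cover} and \eqref{eq:balls},
\begin{equation}\label{eq:compare}
\mu(V)\le\sum_i\mu(D_i)\ll
\Big(\sup_{0<r<\rho}\frac{g(r)}{f(r)}\Big)\sum_if(r(D_i)).
\end{equation}
Taking the infimum over covers and letting $\rho\to0$, we obtain
\begin{equation}\label{eq:lower}
\cH^f(V\cap\La)\gg\ell\,\mu(V).
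\end{equation}
We now consider the three possibilities for $\ell$.

\begin{enumerate}[(a)]
\item If $\ell=\infty$, then \eqref{eq:lower} gives $\cH^f(B_0\cap\La)=\infty$.

\item If $0<\ell<\infty$, then $\cH^f=\ell\mu$, so \eqref{eq:lower} reads
$\mu(V)\ll\mu(V\cap\La)$. By outer regularity there are open sets $V$ with
$B_0\setminus\La\subset V\subset B_0$ and $\mu(V\cap\La)$ arbitrarily small.
Hence $\cH^f(B_0\setminus\La)=\ell\mu(B_0\setminus\La)=0$.

\item If $\ell=0$, then $\cH^f(B_0)\le\varepsilon\mu(B_0)$ for every
$\varepsilon>0$, so again $\cH^f(B_0\setminus\La)=0$.
\end{enumerate}

\subsection{The measure of $\La$ in an arbitrary ball}

Let $B$ be any ball. In case (a) we have $\cH^f(B\cap\La)=\infty=\cH^f(B)$,
because $B$ contains a small ball. In cases (b) and (c), if $B$ is separable
then it is covered by countably many small balls, so $\cH^f(B\setminus\La)=0$
and the conclusion follows.

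The hypotheses do not exclude a non-separable $B$. For such a ball, note that
$\La$ is dense in $X$. In case (b) this holds because $\La$ has full
$\mu$-measure in each small ball. In case (c), \eqref{eq:tilde} gives
$\tU_j<\U_j$ for large $j$, so $\La$ contains the dense set $\tLa$. Hence
$B\cap\La$ is not separable either. It therefore has no $\rho$-cover for small
$\rho$, and $\cH^f(B\cap\La)=\infty=\cH^f(B)$. Theorem~\ref{thm:main} is
proved.\qed

\section{An application: Countable intersections}\label{sec:app}

Since the statement of Lemma~\ref{lem:key} involves no constants, we can use it
for many $\limsup$ sets at once. We can also require our points to avoid a given
family of balls. For compact $X$ and with no balls removed, the result below is
due to He \cite{He}. It is a measure version of Falconer's large intersection
property \cite{Falconer}.

\begin{theorem}
Let $X$ be separable and let $\ell=\infty$. Let $\La_1,\La_2,\dots$ be $\limsup$
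sets that satisfy the hypotheses of Theorem~\ref{thm:main} for the same $f$,
each with its own $(F_j)$, $\ka$ and $\U$. Let $(C_m)$ be a countable family of
closed balls with $\sum_mf(r(C_m))<\infty$, let $B$ be a ball, and put
$S:=B\setminus\bigcup_mC_m$. If $\cH^g(S)>0$, then
\[
\cH^f\Big(S\cap\bigcap_{k}\La_k\Big)=\infty.
\]
\end{theorem}

\begin{proof}
Arrange the open sets $G_N$ belonging to all the $\La_k$ in a single sequence.
Lemma~\ref{lem:key} holds for each of them, so the argument of
Section~\ref{sec:point} proves Theorem~\ref{thm:cover} with $\bigcap_k\La_k$ in
place of $\La(\U)$. Take a $\rho$-cover of $S\cap\bigcap_k\La_k$ with finite
$f$-sum, where $\rho\le\rho_0$, and let $D_i$ be the corresponding closed balls.
The $D_i$ and the $C_m$ together cover $B\cap\bigcap_k\La_k$, and hence almost
all of $B$. So the $D_i$ cover almost all of $S$, and \eqref{eq:compare} holds
with $S$ in place of $V$. Now take the infimum over covers and let $\rho\to0$.
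\end{proof}

\end{document}
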